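\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\title{Sharp rates of iteration improvement for averaged cost control of 1D ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case rate of Howard's reward improvement algorithm is found for a 1D ergodic diffusion with control in both the drift and the diffusion coefficient. According to the strength of recurrence, the error after $n$ steps is of order $(n\log n)^{-\nu}$, $\exp(-c(n\log n)^\beta)$ or $e^{-cn}$. If the control acts only on a bounded interval, the rate is $\big((\log\kappa+o(1))/(e\log n)\big)^n$, where $\kappa$ is the ellipticity ratio. All four rates are attained. Convergence and the ergodic Bellman equation are established under a uniform integrability condition, and the resulting recurrence threshold is exact.
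\end{abstract}

\section{Introduction}

Anulova, Mai and Veretennikov \cite[Theorem 1]{AMV} proved that Howard's reward improvement algorithm (RIA) converges for a one-dimensional ergodic diffusion whose drift and diffusion coefficient are both controlled. Their proof rests on compactness and gives no rate. We determine the rate, and also how much recurrence is needed for convergence.

A strategy is a Borel map $\alpha$ from $\R$ to a compact set $U\subset\R$. It defines the weak solution of
\[
dX_t=b(\alpha(X_t),X_t)\,dt+\sigma(\alpha(X_t),X_t)\,dW_t .
\]
For a function $g$ on $U\times\R$ write $g^u(x)=g(u,x)$ and $g^\alpha(x)=g(\alpha(x),x)$. Put
\[
a=\frac{\sigma^2}2,\qquad \hat b=\frac ba,\qquad L^u=a^u\frac{d^2}{dx^2}+b^u\frac d{dx},
\]
and define $L^\alpha$ likewise. Let $\mu^\alpha$ be the invariant probability measure and $f$ the running cost. The averaged cost and its optimal value are
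\[
\rho^\alpha=\langle f^\alpha,\mu^\alpha\rangle=\int f^\alpha\,d\mu^\alpha,\qquad \rho=\inf_\alpha\rho^\alpha .
\]
The ergodic Bellman equation for a function $V$ and a constant $\tilde\rho$ is
\begin{equation}\label{hjb}
\min_{u\in U}\,[L^uV+f^u-\tilde\rho\,]=0\quad\text{a.e. on }\R .
\end{equation}
In \cite{AMV} the functions $b,\sigma,1/\sigma$ are bounded, $|f|\le C(1+|x|)^m$, and $\sup_u xb(u,x)\to-\infty$ as $|x|\to\infty$.

\medskip
{\em Our first goal} is to prove that the costs $\rho_n$ produced by the RIA converge to $\rho$ under a uniform integrability condition alone. In terms of the bound
\begin{equation}\label{rec}
\sup_{u\in U}x\,\hat b(u,x)\le-r|x|^\beta\qquad\text{for large }|x|,
\end{equation}
the paper \cite{AMV} requires $\beta=0$ and every $r$. We show that one $r>m+1$ suffices, and that for $r=m+1$ the algorithm may stop at a non-optimal strategy.

\medskip
{\em Our second and main goal} is the following table.
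\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Assumption & Worst-case size of $\rho_n-\rho$\\ \hline
(\ref{rec}) with $\beta=0$, $r>m+1$ & $(n\log n)^{-(r-m-1)}$\\
(\ref{rec}) with $0<\beta<1$ & $\exp(-c(n\log n)^\beta)$\\
(\ref{rec}) with $\beta=1$ & $\exp(-cn)$\\
no control outside a bounded interval & $\big((\log\kappa+o(1))/(e\log n)\big)^n$
\end{tabular}
\end{center}
Here $\kappa=\sup_{x,u,u'}a(u,x)/a(u',x)$. The first three lines cover every $\beta\ge0$ possible for a bounded drift; we do not identify the best constants in them. In the last line the constant is exact. Under the very assumptions of \cite{AMV}, the error decays faster than every power of $n$, and no stronger general statement is true. No regularity in $x$ and no convexity in $u$ is assumed.

\medskip
The algorithm goes back to Howard \cite{How}, and its interpretation as Newton's method was developed in \cite{PB}. Ergodic control of diffusions is treated in \cite{Man,ABG}, and the RIA for ergodic drift control in \cite{Ar1}. The convergence theorem of \cite{AMV} was extended in \cite{AV} to a special multidimensional class and to diffusions with switching. For drift control with a bounded near-monotone cost, every fixed point of the RIA is optimal \cite{Ar2}. Our example with $r=m+1$ shows that this fails for unbounded costs. So near-monotonicity, suggested in \cite{AMV} as a possible replacement for blanket recurrence, is not enough by itself.

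Rates are known for other criteria and other algorithms. Exponential convergence for drift control on a finite horizon is proved in \cite{KSS}. Entropy-regularized problems are treated in \cite{MWZ}, and discounted problems with unbounded coefficients in \cite{Unb}. Miao \cite{Miao} proves convergence with controlled diffusion on a bounded domain and a finite horizon, with quadratic rates for special 1D models. For the ergodic criterion, \cite{AP} gives exponential rates for relative value iteration. We know of no published rate for the RIA in the setting of \cite{AMV}.

Three ingredients below have known origins. Inequality (\ref{rad}) is a perturbed form of Radzik's inequality for the Newton--Dinkelbach method \cite{Rad}. Lemma \ref{conv} quantifies the semismoothness of convex functions, the property behind the superlinear convergence of Howard's algorithm in \cite{BMZ}. Our barrier examples are continuous relatives of the familiar chains in which an improvement advances by one state per iteration.

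Section 2 contains the assumptions and three lemmata, Section 3 the results and their proofs, and the Appendix deals with measurable choice. Positive constants $C,c$ may vary from line to line. In the upper bounds they depend only on the model.

\section{Assumptions and some auxiliaries}

For a strategy $\alpha$ let
\[
E^\alpha(x)=\exp\int_0^x\hat b^\alpha(y)\,dy,\qquad \pi^\alpha=\frac{E^\alpha}{a^\alpha},\qquad Z^\alpha=\int_\R\pi^\alpha,\qquad \mathcal E=\sup_\alpha E^\alpha .
\]
The first two assumptions give convergence. The others are used only for rates.
\begin{enumerate}
\item[(B1)] (local bounds) The functions $b,\sigma,f$ are Borel and continuous in $u$. The functions $b,f,1/\sigma$ are locally bounded, and $|\sigma|\le C(1+|x|)$.
\item[(B2)] (uniform integrability)
\[
T(R):=\sup_\alpha\int_{|x|\ge R}(1+|f^\alpha|)\,\pi^\alpha\,dx\to0,\qquad R\to\infty .
\]
\item[(B3)] (global bounds) The functions $b,\sigma,1/\sigma$ are bounded, and $|f|\le C(1+|x|)^m$ with $m\ge0$.
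\item[(B4)] (recurrence) The bound (\ref{rec}) holds with $\beta\in(0,1]$ and $r>0$, or with $\beta=0$ and $\nu:=r-m-1>0$.
\item[(B5)] (local control) Outside some bounded interval, $b,\sigma,f$ do not depend on $u$.
\end{enumerate}
Assumptions (B3) and (B4) imply (B2), since integration of (\ref{rec}) gives
\begin{equation}\label{tails}
T(R)\le CR^{-\nu}\quad(\beta=0),\qquad T(R)\le Ce^{-c_0R^\beta}\quad(\beta>0).
\end{equation}

Under (B1) and (B2), the numbers $Z^\alpha$, $1/Z^\alpha$ and $\int|f^\alpha|\pi^\alpha$ are bounded uniformly in $\alpha$. The functions $E^\alpha,\pi^\alpha$ and their reciprocals are locally bounded, also uniformly. The function $(a^\alpha)^{-1/2}=(\pi^\alpha/E^\alpha)^{1/2}$ is not integrable on either half-line, so by the Cauchy--Schwarz inequality neither is $1/E^\alpha$. Thus the scale function maps onto $\R$ and the speed measure is finite. The diffusion is therefore weakly unique and positive recurrent, with $\mu^\alpha(dx)=\pi^\alpha dx/Z^\alpha$; see \cite[Chapter 23]{Kal}.

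Define $v^\alpha$ by
\begin{equation}\label{va}
v^\alpha(0)=0,\qquad (v^\alpha)'(x)=\frac1{E^\alpha(x)}\int_x^\infty(f^\alpha-\rho^\alpha)\,\pi^\alpha .
\end{equation}
Let $\mathcal V$ be the class of $w\in C^1(\R)$ such that $w'$ is locally absolutely continuous and $\mathcal Ew'\to0$ at $\pm\infty$.

\begin{lem}\label{poi}
Assume (B1) and (B2), and let $\alpha$ be a strategy.
\begin{enumerate}
\item For $x\ge0$ we have $\dfrac{\mathcal E(x)}{E^\alpha(x)}\displaystyle\int_x^\infty(1+|f^\alpha|)\pi^\alpha\le T(x)$.
\item $L^\alpha v^\alpha+f^\alpha=\rho^\alpha$ a.e., and $\mathcal E(x)|(v^\alpha)'(x)|\le CT(|x|)$. In particular $v^\alpha\in\mathcal V$.
\item Let $w\in\mathcal V$, $\tilde\rho\in\R$, and suppose that $h=L^\alpha w+f^\alpha-\tilde\rho$ does not change sign. Then
\[
\langle h,\mu^\alpha\rangle=\rho^\alpha-\tilde\rho,\qquad
E^\alpha(x)(v^\alpha-w)'(x)=\int_x^\infty\big(h-\langle h,\mu^\alpha\rangle\big)\pi^\alpha,
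\]
and $E^\alpha|(v^\alpha-w)'|\le Z^\alpha|\rho^\alpha-\tilde\rho|$.
\end{enumerate}
\end{lem}

\begin{proof}
For statement 1, apply the definition of $T(x)$ to the strategies that equal $\alpha$ on $[x,\infty)$ and are arbitrary elsewhere. The bound in statement 2 follows for $x\ge0$. For $x\le0$ it follows by reflection, because the integrand in (\ref{va}) has total integral zero. The equation for $v^\alpha$ comes from the identity
\begin{equation}\label{div}
(E^\alpha w')'=\pi^\alpha L^\alpha w .
\end{equation}
Integrate (\ref{div}) over $[-R,R]$ and over $[x,R]$, and let $R\to\infty$. This gives both equalities in statement 3. Finally, $\int_x^\infty h\pi^\alpha$ and $\langle h,\mu^\alpha\rangle\int_x^\infty\pi^\alpha$ both lie between $0$ and $Z^\alpha(\rho^\alpha-\tilde\rho)$.
\end{proof}

\begin{rem}
Under the assumptions of \cite{AMV}, $\mathcal E$ decays faster than any power. A polynomially growing solution of (\ref{hjb}) or of the Poisson equation satisfies $|w''|\le C(|w'|+(1+|x|)^m)$. By the mean value theorem and Gronwall's lemma on unit intervals, $w'$ also grows polynomially. Hence $\mathcal V$ contains all solutions considered in \cite{AMV}, and (\ref{va}) is their auxiliary function up to an additive constant.
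\end{rem}

The next lemma is the source of the logarithm in $n\log n$.

\begin{lem}\label{win}
Let $J$ be a compact interval of length $l\ge2$, and let $H,\tau,K\ge0$ be constants. On $J$, let $\gamma\ge\tau$ and $s_n\ge0$ be integrable, let $0\le D_0\le D_1\le\dots\le H$ be continuous, and let $z_n$ be absolutely continuous. Suppose that for all $n$, almost everywhere,
\begin{enumerate}
\item[(a)] $|z_n-D_n|\le\tau$ and $|z_n'-s_n|\le K\gamma$;
\item[(b)] $\sum_{j\le n}s_j\le K(\gamma+D_n)$;
\item[(c)] $\sum_{j\ge n}s_j/D_j\le K(s_n+\gamma)/D_n$ wherever $D_n>0$.
\end{enumerate}
Then, with $C$ depending only on $K$,
\[
\sum_n\int_Js_n\le C\Big(\frac{Hl}{\log l}+l^4\int_J\gamma\Big).
\]
\end{lem}

\begin{proof}
By (b) the left side is at most $K(Hl+\int\gamma)$. This settles the cases where $l$ is bounded or $\int\gamma\ge Hl^{-3}$. By scaling, we may now assume that $H=1$, $l$ is large and $\int\gamma\le l^{-3}$. Then $\tau\le l^{-4}$, and (a) gives
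\begin{equation}\label{w1}
\int_Js_n\le2,\qquad D_n(y)\le D_n(y')+Cl^{-3}\quad\text{for }y\le y'.
\end{equation}
Put $X_n=\int_{\{D_n\ge l^{-2}\}}s_n/D_n$. At each point apply (c) and then (b) with the first $n$, if any, for which $D_n\ge l^{-2}$ there. This yields
\begin{equation}\label{w2}
\sum_nX_n\le C\int_J(1+l^2\gamma)\le Cl .
\end{equation}
Every index belongs to at least one of the following three groups.

The indices with $\max D_n\le1/l$ form an initial segment. By (b) their total contribution is at most $2K$.

Suppose that $\max D_n>1/l$ and $\min D_n<l^{-2}$. By (\ref{w1}) the minimum is attained to the left of the maximum. So there is a subinterval on which $z_n$ goes from $2l^{-2}$ to $1/(2l)$ without falling below $2l^{-2}$. On it $l^{-2}\le D_n\le2z_n$. Integrating $z_n'/z_n$ gives $\log(l/4)\le2X_n+1$. By (\ref{w2}) there are at most $Cl/\log l$ such indices, and each contributes at most $2$.

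The indices with $\min D_n\ge l^{-2}$, if there are any, form a final segment. Among the first $\lceil\sqrt l\rceil$ of them there is an $n$ with $X_n\le C\sqrt l$. Those preceding it contribute at most $2\sqrt l$. By (c) and $D_j\le1$, the rest contribute at most $K(X_n+l^2\int\gamma)\le C\sqrt l$.
\end{proof}

\begin{lem}\label{conv}
Let $\mathcal H:\R^2\to\R$ be convex and $A$-Lipschitz, with $\mathcal H(0)=0$. Let $0<d_{n+1}\le\vartheta d_n$, where $\vartheta<1$, and let $|\xi_n|\le Ad_n$. Then the numbers $\eta_n=(\mathcal H(2\xi_n)-2\mathcal H(\xi_n))/d_n$ are nonnegative and $\sum_n\eta_n^3\le C(A,\vartheta)$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ the function $\Delta_j(\xi)=2^{-j}(\mathcal H(2^{j+1}\xi)-2\mathcal H(2^j\xi))$ is nonnegative and $4A$-Lipschitz. By telescoping, $\sum_j\Delta_j(\xi)\le4A|\xi|$. If $2^{j-1}<d_n\le2^j$, then $\Delta_j(2^{-j}\xi_n)\ge\eta_n/2$. Since $\eta_n\le4A^2$, the Lipschitz bound gives $\int_{|\xi|\le2A}\Delta_j\ge c\eta_n^3$. Each $j$ corresponds to a bounded number of indices $n$, and it remains to sum.
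\end{proof}

\section{Main results}

The RIA starts from any strategy $\alpha_0$. Given $\alpha_n$, it computes $\rho_n=\rho^{\alpha_n}$ and $v_n=v^{\alpha_n}$, and takes any strategy $\alpha_{n+1}$ with
\[
\alpha_{n+1}(x)\in\mathop{\rm Argmin}_{u\in U}\,[L^uv_n(x)+f^u(x)]\quad\text{for a.e. }x
\]
(see the Appendix). A subscript $n$ replaces the superscript $\alpha_n$, as in $a_n,E_n,\pi_n,\mu_n$. We write
\[
\eps_n=\rho_n-\rho,\qquad\delta_n=\rho_n-\rho_{n+1}.
\]
Relations involving second derivatives are understood outside one null set.

\begin{thm}\label{t1}
Assume (B1) and (B2). Then:

1. Equation (\ref{hjb}) has exactly one solution $(V,\tilde\rho)\in\mathcal V\times\R$ with $V(0)=0$. Moreover $\tilde\rho=\rho$, and every strategy attaining the minimum in (\ref{hjb}) is optimal.

2. $\rho_n\downarrow\rho$.

3. For each $R$ there are $C_R$ and $\theta_R\in(0,1)$ such that on $[-R,R]$
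\[
|v_n-V|+|v_n'-V'|\le C_R\,\eps_n,\qquad
|v_n''-V''|\le C_R\Big(\theta_R^n+\sum_{j\le n}\theta_R^{n-j}\eps_j\Big).
\]
\end{thm}

\begin{proof}
{\bf 1}. {\em Convergence.} Define the residual
\[
\psi_n=\max_u(\rho_n-L^uv_n-f^u)=\rho_n-L_{n+1}v_n-f_{n+1}\ge0
\]
and let $w_n=v_n'-v_{n+1}'$. Lemma \ref{poi} with $\alpha=\alpha_{n+1}$, $w=v_n$, $\tilde\rho=\rho_n$ gives
\begin{equation}\label{inc}
\delta_n=\langle\psi_n,\mu_{n+1}\rangle\ge0,\qquad
w_n(x)=\frac1{E_{n+1}(x)}\int_x^\infty(\psi_n-\delta_n)\pi_{n+1}.
\end{equation}
Hence $\int_{-R}^R\psi_n\le C_R\delta_n$, and $|w_n|\le C_R\delta_n$ on $[-R,R]$. The sequence $\rho_n$ is bounded, so $\sum\delta_n<\infty$. Thus $\rho_n$ decreases to some $\tilde\rho$, and $v_n$ converges in $C^1_{loc}$ to some $V$ with $\mathcal E(x)|V'(x)|\le CT(|x|)$.

Put $F(x,p,t)=\min_u(b^up+f^u-t)/a^u$. For $|x|\le R$ this function is uniformly Lipschitz in $(p,t)$, and
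\begin{equation}\label{Fn}
-C_R\psi_n\le v_n''+F(x,v_n',\rho_n)\le0 .
\end{equation}
Passing to the limit in $L_{1,loc}$, we get $V\in\mathcal V$ and $V''+F(x,V',\tilde\rho)=0$. This is equivalent to (\ref{hjb}).

\medskip\noindent
{\bf 2}. {\em Uniqueness.} Let $(w,t)\in\mathcal V\times\R$ be any solution of (\ref{hjb}). By Lemma \ref{poi}, $\rho^\alpha\ge t$ for all $\alpha$, with equality if $\alpha$ attains the minimum. So $t=\rho$, and such an $\alpha$ is optimal. The last inequality of Lemma \ref{poi} shows that $w'=(v^\alpha)'$ for every optimal $\alpha$. Therefore $w'=V'$.

\medskip\noindent
{\bf 3}. {\em Error bounds.} Let $\phi^u=L^uV+f^u-\rho\ge0$. Lemma \ref{poi} gives
\begin{equation}\label{phi}
\eps_n=\langle\phi_n,\mu_n\rangle,\qquad|v_n'-V'|\le C_R\eps_n\quad\text{on }[-R,R].
\end{equation}
Together with (\ref{Fn}) this yields
\begin{equation}\label{sec}
|v_n''-V''|\le C_R(\psi_n+\eps_n)\quad\text{on }[-R,R].
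\end{equation}
By the definition of the residuals,
\[
a_{n+1}w_n'+b_{n+1}w_n=\delta_n-\psi_n,\qquad
\psi_{n+1}\le\psi_n-\delta_n+a_{n+2}w_n'+b_{n+2}w_n .
\]
Eliminating $w_n'$, we obtain
\begin{equation}\label{rad}
\psi_{n+1}\le\Big(1-\frac{a_{n+2}}{a_{n+1}}\Big)\psi_n+C_R\delta_n\quad\text{on }[-R,R].
\end{equation}
The bracket is at most some $\theta_R<1$, the function $\psi_0$ is locally bounded, and $\delta_n\le\eps_n$. Statement 3 follows.
\end{proof}

If $b,\sigma,f$ are locally Lipschitz in $x$, uniformly in $u$, then so is $V''=-F(x,V',\rho)$. Thus Theorem \ref{t1} contains all statements of \cite[Theorem 1]{AMV}. It also transfers the following rates from $\rho_n$ to $v_n$ in $C^1_{loc}$.

\begin{thm}\label{t2}
Assume (B1). In statements 1--3 assume also (B3) and (B4); there $n\ge2$, and the constants depend neither on $\alpha_0$ nor on the choice of minimizers.

1. If $\beta=0$, then $\eps_n\le C(n\log n)^{-(r-m-1)}$. In particular, under the assumptions of \cite{AMV}, $\eps_n=O(n^{-k})$ for every $k$.

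2. If $0<\beta<1$, then $\eps_n\le C\exp(-c(n\log n)^\beta)$.

3. If $\beta=1$, then $\eps_n\le Ce^{-cn}$.

4. Under (B2) and (B5),
\[
\limsup_{n\to\infty}\ \eps_n^{1/n}\log n\le\frac{\log\kappa}e .
\]
\end{thm}

The idea behind statements 1--3 is that $N$ iterations remove most of the error located within a distance of order $N\log N$ from the origin. What lies further away is controlled by $T$.

\begin{proof}
Put $\theta=1-1/\kappa$. Fix a strategy $*$ attaining the minimum in (\ref{hjb}), and write $E=E^*$, $\pi=\pi^*$. Steps 1--4 use (B3) and (B4).

\medskip\noindent
{\bf 1}. {\em The weighted error.} We work on $[0,\infty)$. On $(-\infty,0]$ the same objects are defined through the reflected model, so the origin is counted twice. Let $M(x)=\int_x^\infty\pi$. Since the coefficients are bounded, $E\le CM\le CT$. Define
\[
S_n=E(v_n'-V')+\eps_nM,\qquad s_n=(-S_n')^+,\qquad g_n=\frac{E\psi_n}{a_{n+1}},
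\]
\[
W_n(x)=\frac{E(x)}{E_{n+1}(x)}\int_x^\infty\psi_n\pi_{n+1},\qquad P_n=\sum_{j\ge n}W_j .
\]
We have $|S_n|\le CT$, and $S_n\to0$ pointwise. From the boundedness of $\hat b$, (\ref{inc}) and Lemma \ref{poi},
\begin{equation}\label{SW}
\int_x^{x+1}g_n\le CW_n(x),\qquad|S_n-S_{n+1}-W_n|\le\delta_nT,\qquad|S_n-P_n|\le\eps_nT .
\end{equation}
The last inequality is obtained by summing the second one.

Let $B^u=\hat b^u-\hat b^*$ and $q^u=\pi-B^uM-E/a^u$, so that $|B^u|\le C$ and $|q^u|\le CT$. Direct differentiation shows that
\begin{equation}\label{Gam}
\Gamma_n^u:=\frac E{a^u}(L^uv_n+f^u-\rho_n)=S_n'+B^uS_n+\frac{E\phi^u}{a^u}+\eps_nq^u .
\end{equation}
By construction,
\[
\Gamma_n^{\alpha_n}=0,\qquad\Gamma_n^{\alpha_{n+1}}=-g_n,\qquad\Gamma_n^u\ge-\kappa g_n,\qquad\Gamma_n^*=S_n'.
\]
The last two relations give
\begin{equation}\label{sg}
s_n\le\kappa g_n,\qquad-S_n'-g_n\le\theta s_n .
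\end{equation}

\medskip\noindent
{\bf 2}. {\em The hypotheses of Lemma \ref{win}.} Fix $k\ge0$ and a compact interval $J\subset[0,\infty)$. For $n\ge k$ put
\[
D_n=\sum_{j=k}^{n-1}W_j,\quad z_n=S_k-S_n,\quad\tau=\eps_k\sup_JT,\quad\gamma=g_k+|S_k'|+\tau .
\]
We check (a)--(c), with indices starting at $k$ and with $K$ independent of $k$ and $J$.

(a) By (\ref{SW}), $|z_n-D_n|\le\tau$ and $S_n\ge-\tau$. Let $u=\alpha_n(x)$. If $B^u\ge0$, then $\Gamma_n^u=0$ and $\phi^u\ge0$ give $S_n'\le C\tau$. If $B^u<0$, then $\Gamma_n^u-\Gamma_k^u\le\kappa g_k$ and $z_n\ge-\tau$ give
\[
S_n'\le S_k'+\kappa g_k+B^uz_n+C\tau\le C\gamma .
\]
In both cases $|z_n'-s_n|=|S_k'-(S_n')^+|\le C\gamma$.

(b) Let $u=\alpha_{n+1}(x)$. The equality $\Gamma_{n+1}^u-\Gamma_n^u=g_n$, with (\ref{SW}) and (\ref{sg}), gives
\[
s_{n+1}\le\theta s_n+CW_n+C\delta_nT .
\]
Summation yields $\sum_{j=k}^ns_j\le C(\gamma+D_n)$.

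(c) Keep $u=\alpha_{n+1}(x)$, suppose $D_n(x)>0$, and let $t=D_n(x)/D_{n+1}(x)$. Then
\[
t\,\Gamma_{n+1}^u+(1-t)\Gamma_k^u-\Gamma_n^u\ge g_n-(1-t)\kappa g_k .
\]
Substitute (\ref{Gam}). The terms with $\phi^u$ cancel. Since $tW_n=(1-t)D_n$, (\ref{SW}) gives
\[
|tS_{n+1}+(1-t)S_k-S_n|\le t\delta_nT+(1-t)\tau .
\]
The same bound holds for $|t\eps_{n+1}+(1-t)\eps_k-\eps_n|\,T$. Using (\ref{sg}), we conclude that $ts_{n+1}\le\theta s_n+C(1-t)\gamma+Ct\delta_nT$. After division by $D_n$ this reads
\[
\frac{s_{n+1}}{D_{n+1}}\le\theta\frac{s_n}{D_n}+C\gamma\Big(\frac1{D_n}-\frac1{D_{n+1}}\Big)+\frac{C\delta_nT}{D_{n+1}} .
\]
Summing from $n$ onwards proves (c).

\medskip\noindent
{\bf 3}. {\em The effect of $2N$ iterations.} For $x\ge0$ set
\[
H_n(x)=\sup_{|y|\ge x}P_n(y)+\eps_nT(x),\qquad\bar S_n(x)=\sup_{|y|\ge x}S_n(y).
\]
The function $H_n(x)$ is nonincreasing in $n$ and in $x$. Also $H_n\le CT$, $\eps_n\le CH_n(0)$ and $|S_n(y)|\le H_n(|y|)$. The two values of $S_n$ at the origin add up to $Z^*\eps_n$. With (\ref{SW}) this gives
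\begin{equation}\label{HS}
H_n(x)\le\bar S_n(x)+2\eps_nT(x),\qquad H_n(0)\le C_0\bar S_n(0),
\end{equation}
for some $C_0\ge1$.

We claim that for each $\eta\in(0,1)$ there is $c_\eta\in(0,1]$ with the following property. For all large $N$, with $R=c_\eta N\log N$, and for all $n\ge0$ and $x\ge0$,
\begin{align}
H_{n+2N}(0)&\le\eta H_n(0)+C_0H_n(R),\label{m1}\\
H_{n+2N}(x)&\le\eta H_n(x)+H_n(x+R)+NT(x)H_n(0).\label{m2}
\end{align}

By (\ref{tails}) there is $\zeta\in(0,1/10]$ with $T(y)=O(y^{-10\zeta})$. Let $l=N^\zeta$ and $H=H_n(x)$. Let $I=[x,x+R']$, where $R'\in[R,2R]$ is a multiple of $l$. By (\ref{SW}), $\sum_{j\ge n}\int_Ig_j\le CRH$. So some $k\in[n,n+N)$ has $\int_Ig_k\le CH\log N$. By (\ref{sg}) we then also have
\[
\int_I|S_k'|=S_k(x+R')-S_k(x)+2\int_Is_k\le CH\log N .
\]
Cut $I$ into intervals of length $l$ and use step 2 with this $k$. On each interval $D_j\le H$ and $\tau\le H$. On the intervals meeting $[0,\sqrt N)$, whose total length is at most $2\sqrt N$, use only (b). On the others $\tau\le\eps_nT(x\vee\sqrt N)$, and we apply Lemma \ref{win}. The result is
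\[
\sum_{j\ge n+N}\int_Is_j\le C\Big(H\sqrt N+\frac{HR}{\log l}+l^4H\log N+l^4R\,\eps_nT(x\vee\sqrt N)\Big).
\]
The same bound holds on $-I$. Choose $j\in[n+N,n+2N)$ minimizing $\int_Is_j+\int_{-I}s_j$. For all $y\ge x$ we have $S_j(y)\le H_n(x+R)+\int_Is_j$, and similarly on the other half-line. Therefore
\[
\bar S_j(x)\le H_n(x+R)+(Cc_\eta+o(1))H+Cl^4(\log N)\,\eps_nT(x\vee\sqrt N).
\]
Here $C$ does not depend on $c_\eta$, and $o(1)\to0$ as $N\to\infty$, uniformly in $n$ and $x$. Now use $H_{n+2N}\le H_j$ and (\ref{HS}), and take $c_\eta$ small. Since $l^4(\log N)T(\sqrt N)\to0$, we get (\ref{m1}). Since $l^4\log N=o(N)$, we get (\ref{m2}).

\medskip\noindent
{\bf 4}. {\em Statements 1--3.} Let $\beta=0$. Take $\eta=2^{-\nu-1}$ and $n=2N=2^i$ in (\ref{m1}). For large $i$,
\[
H_{2^{i+1}}(0)\le2^{-\nu-1}H_{2^i}(0)+C(i2^i)^{-\nu}.
\]
So $(i2^i)^\nu H_{2^i}(0)$ is bounded, and statement 1 follows by monotonicity.

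Let $\beta>0$, $\eta=1/8$ and $A=8C_0$. Suppose that $N$ is large and that an integer $p\ge1$ satisfies
\begin{equation}\label{pR}
c_0(pR)^\beta\ge4p\log A .
\end{equation}
As $\beta\le1$, the same inequality holds with any $i\le p$ in place of $p$. By (\ref{tails}),
\[
NT(iR)\le CNe^{-c_0R^\beta/2}A^{-2i}\le A^{-2i},\qquad1\le i\le p .
\]
Put $Y_j=\max_{0\le i<p}A^iH_{2Nj}(iR)$. Then $Y_0\le C$. Using (\ref{m1}) for $i=0$ and (\ref{m2}) for $i\ge1$, we get $Y_{j+1}\le\frac38Y_j+CA^{-p}$. Hence
\[
\eps_{2Np}\le CY_p\le C2^{-p}.
\]
If $\beta=1$, one fixed large $N$ gives (\ref{pR}) for all $p$, which proves statement 3. If $\beta<1$, take $p=\lfloor c(n\log n)^\beta\rfloor$ and $N=\lfloor n/(2p)\rfloor$. Then $pR\sim\frac12c_\eta(1-\beta)\,n\log n$. So (\ref{pR}) holds for small $c$ and large $n$, which proves statement 2.

\medskip\noindent
{\bf 5}. {\em Local control: a pointwise bound.} Assume (B2) and (B5), and let $I$ be a compact interval outside which there is no control. Then $\psi_n=\phi_n=0$ outside $I$. Integrate the inequality $\rho_n-L^*v_n-f^*\le\psi_n$ against $\mu^*$, using (\ref{div}). This gives $\eps_n\le C\int_I\psi_n\le C\delta_n$. So $\eps_{n+1}\le\vartheta\eps_n$ for some $\vartheta\in(0,1)$.

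Fix $c_*>(\log\kappa)/e$, and then $\lambda>1$ such that $\omega:=\lambda(\log\kappa)/(ec_*)<1$. Constants may now depend on $c_*$ and $\lambda$. For large $N$ put
\[
q=\frac{c_*}{\log N},\qquad h_0=1+\eps_0,\qquad h_{n+1}=\max(qh_n,\eps_{n+1}).
\]
Then $\eps_n\le h_n$ and $qh_n\le h_{n+1}\le\vartheta h_n$. We will show that $h_{n+1}=qh_n$ for most $n<N$.

Fix $x\in I$; all constants below are uniform in $x$ and $N$. Let $y_n=\psi_n/h_n$ and $t_n=\log(a_{n+1}/a_{n+2})$. Since $1-a_{n+2}/a_{n+1}\le t_n$, (\ref{rad}) gives
\[
0\le y_{n+1}\le(t_ny_n+C)/q .
\]
Recall that $z\le\lambda^{-1}e^{\lambda z/e}$ for all real $z$. Thus, for a large enough constant $C_1$,
\[
y_n\ge C_1\log N\quad\Longrightarrow\quad y_{n+1}\le y_n\exp\frac{\lambda t_n}{eq}.
\]
If $y_n<C_1\log N$, then $y_{n+1}\le C\log^2N$. Moreover $y_0\le C$, and every sum of consecutive $t_n$ is at most $\log\kappa$. Consequently
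\begin{equation}\label{yn}
y_n\le CN^\omega\log^2N\qquad\text{for all }n .
\end{equation}

\medskip\noindent
{\bf 6}. {\em Statement 4.} At the same point $x$ let
\[
\xi_n=(v_n''-V'',\,v_n'-V'),\qquad\mathcal H(\xi)=\max_u\,(-a^u\xi^1-b^u\xi^2-\phi^u).
\]
The function $\mathcal H$ is convex and Lipschitz, and $\mathcal H(0)=0$. At $\xi_n$ the maximum is attained by $\alpha_{n+1}(x)$. Using this control at $2\xi_n$ gives
\[
\phi_{n+1}\le\mathcal H(2\xi_n)-2\mathcal H(\xi_n).
\]
Put $d_n=\psi_n+Ah_n$. For a large constant $A$, (\ref{rad}) gives $d_{n+1}\le\vartheta'd_n$ with $\vartheta'<1$. We have
\[
a_n\xi_n^1+b_n\xi_n^2+\phi_n=\eps_n,\qquad\psi_n=\eps_n+\mathcal H(\xi_n).
\]
Together with (\ref{phi}) and (\ref{sec}), these identities give $|\xi_n|+\phi_n\le Cd_n\le C(\phi_n+h_n)$. By (\ref{yn}) and Lemma \ref{conv}, the ratios $X_n=\phi_n/h_n$ satisfy
\[
X_n\le CN^\omega\log^2N,\qquad X_{n+1}\le C\eta_n(1+X_n)\log N,\qquad\sum_n\eta_n^3\le C .
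\]
Let $\zeta=(1-\omega)/4$. At most $CN^{3\zeta}$ indices have $\eta_n>N^{-\zeta}$. Estimate $X_{n+1}$ by the first bound for these indices, and by the second for the others:
\[
\sum_{n\le N}X_n\le CN^{1-\zeta}\log^2N+CN^{-\zeta}(\log N)\Big(N+\sum_{n\le N}X_n\Big).
\]
For large $N$ the last sum is absorbed by the left side. Integrating over $I$ and using (\ref{phi}), we obtain
\[
\sum_{n\le N}\eps_n/h_n\le N':=CN^{1-\zeta}\log^2N .
\]
So $h_n=\eps_n$ for at most $N'$ indices $1\le n\le N$, and $h_n=qh_{n-1}$ for all the others. Hence $\eps_N\le h_0q^{N-N'}$. Since $q^{-N'/N}\to1$, we get $\limsup\eps_N^{1/N}\log N\le c_*$. It remains to let $c_*\downarrow(\log\kappa)/e$.
\end{proof}

The last theorem shows that these results are sharp. Each example consists of one model and one initial strategy, neither depending on $n$. None relies on the way ties are broken.

\begin{thm}\label{t3}
1. Let $\beta=0$, $m\ge0$, $r>m+1$, or let $\beta\in(0,1]$, $m=1$, $r>0$. There is an example satisfying (B1)--(B4), with $a\equiv1$ and two controls, in which
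\[
\begin{array}{lll}
\eps_n\ge c(n\log n)^{-(r-m-1)}&\text{for all large }n,&\text{if }\beta=0,\\[2pt]
\eps_n\ge\exp(-C(n\log n)^\beta)&\text{for all large }n,&\text{if }0<\beta<1,\\[2pt]
\eps_n\ge e^{-Cn}&\text{for infinitely many }n,&\text{if }\beta=1.
\end{array}
\]

2. Let $\omega_n>0$ and $n^k\omega_n\to0$ for every $k$. There is an example satisfying the assumptions (A1)--(A4) of \cite{AMV} in which $\eps_n\ge\omega_n$ for all large $n$.

3. For every $\kappa>1$ there is an example satisfying (B1)--(B5), with ellipticity ratio $\kappa$, in which $\eps_n^{1/n}\log n\to(\log\kappa)/e$.

4. For every $m>0$ there is an example satisfying (B1), (B3) and (\ref{rec}) with $\beta=0$, $r=m+1$, in which $\rho_n=\rho_0>\rho$ for all $n$. In it all strategies are positive recurrent, $\sup_\alpha\langle|f^\alpha|,\mu^\alpha\rangle<\infty$, and $\min_uf(u,x)\to\infty$ as $|x|\to\infty$.
\end{thm}

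\begin{proof}
{\bf 1}. {\em A slowly moving barrier.} Let $E,\Phi$ be positive even functions that vanish at infinity and have Lipschitz logarithms, with $E(0)=1$. They will be specified for large $x$ only, so that (B3) and (B4) hold. Take $\Lambda=1+\|\Phi'/\Phi\|_\infty$ and
\[
U=\{0,1\},\quad a=1,\quad b(u,x)=\frac{E'}E-\Lambda u\,1_{x>0},\quad f=\frac{\Phi'}E,\quad\alpha_0=1_{[R_0,\infty)} .
\]
Then $\mathcal E=E$, and (\ref{hjb}) is solved by $V'=-\Phi/E$, $\rho=0$. By (\ref{phi}),
\[
\rho_n=\frac1{Z_n}\int_0^\infty\Lambda\alpha_n(x)\Phi(x)\exp\Big(-\Lambda\int_0^x\alpha_n\Big)dx .
\]
So $\rho_0\to0$ as $R_0\to\infty$, and
\begin{equation}\label{low}
\int_0^R\alpha_n\ge1\quad\Longrightarrow\quad\eps_n=\rho_n\ge c\min_{[0,R]}\Phi .
\end{equation}

Let $G(x)=E(x)^{-1}\int_x^\infty E$. Suppose that on an interval $[z-2d,z]\subset(0,\infty)$
\begin{equation}\label{bar}
f\ge2\rho_n,\qquad\frac{\Phi'}\Phi\ge\eta>0,\qquad d\ge1+\log\Big(1+\frac{2+2\Lambda G}\eta\Big).
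\end{equation}
We claim that if $\alpha_n=1$ a.e. on $[z-d,z]$, then $\alpha_{n+1}=1$ a.e. on $[z-2d,z-d]$.

Put $y=Ev_n'/\Phi$. Lemma \ref{poi} gives $v_n'-V'\ge-\rho_nG$. Since $\rho_nE/\Phi\le\Phi'/\Phi\le\Lambda$ on our interval, $y(z)\ge-1-\Lambda G(z)$. On $[z-d,z]$, wherever $y\le0$,
\[
y'=\Big(\Lambda-\frac{\Phi'}\Phi\Big)y-\frac{E(f-\rho_n)}\Phi\le y-\frac\eta2 .
\]
If $y<0$ throughout $[z-d,z]$, this gives $\eta/2<e^{-d}(\eta/2-y(z))$, contrary to the choice of $d$. So $v_n'\ge0$ at some point of $[z-d,z]$. As $(E_nv_n')'=-(f-\rho_n)E_n<0$ on $[z-2d,z]$, we have $v_n'>0$ on $[z-2d,z-d)$. There the unique minimizer is $u=1$, which proves the claim.

Starting from $z=R$ with $R-d\ge R_0$, induction gives $\alpha_n=1$ on $[R-(n+1)d,R-nd]$ for as long as (\ref{bar}) holds. For these $n$ we may use (\ref{low}).

\medskip\noindent
{\bf 2}. {\em Statement 1.} For $\beta=0$ take
\[
E=x^{-r},\qquad\Phi=x^{-\nu}\exp\sin(4\nu\log x).
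\]
Then $|f|\le Cx^m$ and $G\le Cx$. The set where $\cos(4\nu\log x)\ge1/2$ consists of intervals $[\lambda R,R]$, where $\lambda<1$ is fixed and $R$ runs through a geometric progression. On them $\Phi'/\Phi\ge\nu/R$ and $f\ge c$. Choose $R_0$ so that $2\rho_0\le c$. Then (\ref{bar}) holds with $d=C\log R$. Hence $\eps_n\ge cR^{-\nu}$ for $n\le cR/\log R$. Take $R$ of order $n\log n$.

For $\beta>0$ take $E=\exp(-rx^\beta/\beta)$ and $\Phi=xEe^{-Q}$. Here, with $A=2r+1$,
\[
Q(x)=AR^{\beta-1}\min(x-R/2,\,R-x)\qquad\text{on }[R/2,R],\quad R=2^i .
\]
Then $|f|\le Cx$, $G\le Cx^{1-\beta}$ and $\min_{[0,R]}\Phi\ge e^{-CR^\beta}$. On $[3R/4,R]$,
\[
\Phi'/\Phi\ge R^{\beta-1},\qquad f(x)\ge\tfrac34R^\beta\exp(-AR^{\beta-1}(R-x)).
\]
Take $d=C\log R$ if $\beta<1$, and $d=C$ if $\beta=1$. The $n$-th induction step is valid if $(n+2)d\le R/4$ and
\begin{equation}\label{need}
2\rho_n\le\tfrac34R^\beta\exp(-A(n+2)dR^{\beta-1}).
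\end{equation}

Let $\beta<1$ and $t>0$. For large $R$ and $2\le n\le tR/\log R$,
\[
nR^{\beta-1}\log R\le2t^{1-\beta}(n\log n)^\beta .
\]
So, for small $t$ and large $R$, statement 2 of Theorem \ref{t2} implies (\ref{need}) for all $n\le tR/\log R$. For these $n$ we get $\eps_n\ge e^{-CR^\beta}$. Again take $R$ of order $n\log n$.

Let $\beta=1$. If $\rho_n>e^{-Adn}$ infinitely often, there is nothing to prove. Otherwise (\ref{need}) holds for all $n$ once $R$ is large. Then $\eps_n\ge e^{-CR}$ for $n\le R/(5d)$, and we take $R$ of order $n$.

\medskip\noindent
{\bf 3}. {\em Statement 2.} Choose a nondecreasing function $r(x)\ge0$ that tends to infinity so slowly that $r(x)\le x^{1/4}$ and $n^{-6r(n^5)}\ge\omega_n$ for large $n$. In step 1 take
\[
E=\exp\Big(-\int_1^x\frac{r(y)}y\,dy\Big),\qquad\Phi=E\sqrt x\,\exp\sin\sqrt x .
\]
Then $\sup_uxb(u,x)\to-\infty$, $G\le Cx$, and $f=e^{\sin\sqrt x}(\frac12\cos\sqrt x+o(1))$ is bounded. The $i$-th interval on which $\cos\sqrt x\ge1/2$ has length of order $i$ and lies at a distance of order $i^2$ from the origin. For large $i$, on this interval $f\ge c$ and $\Phi'/\Phi\ge c/i$. For large $R_0$, (\ref{bar}) therefore holds with $d=C\log i$, and the barrier survives for $ci/\log i$ steps. Taking $i=n^2$, we get for large $n$
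\[
\eps_n\ge cE(n^5)\ge cn^{-5r(n^5)}\ge\omega_n .
\]

\medskip\noindent
{\bf 4}. {\em Statement 3.} Identify $U$ with the compact space $\{0,1,\dots,\infty\}$, and let $b=-\mathop{\rm sign}(x)1_{|x|>1}$. For $k\ge k_0$, with $k_0$ large, put
\[
\lambda_k=\frac1{k\log^2k},\quad M_k=\lceil\log k\rceil,\quad\tau_k=1-\kappa^{-1/M_k},\quad t_k=\tau_k\Big(1-\frac1{M_k}\Big),
\]
\[
\gamma_{k_0}=1,\qquad\gamma_{k+1}=\gamma_k\lambda_kt_k^{M_k+1}.
\]
Choose disjoint intervals $I_k\subset[0,1]$ of lengths $\lambda_k$. Outside them let $a=1$ and $f=0$. On $I_k$ let
\[
a(0,x)=1,\qquad a(i,x)=\kappa(1-\tau_k)^{i-1}\quad(1\le i\le M_k),
\]
\[
f(i,x)=a(i,x)\gamma_kt_k^i\quad(0\le i<M_k),\qquad f(M_k,x)=0 .
\]
Controls $i>M_k$ are copies of $M_k$ and are identified with it. Note that $a(M_k,x)=1/(1-\tau_k)$ on $I_k$, and that $\rho=0$.

For $0\le i<M_k$ let $[k,i]$ be the strategy equal to $M_j$ on $I_j$ for $j<k$, to $i$ on $I_k$, and to $0$ on $I_j$ for $j>k$. Its cost is $\bar\rho=Z^{-1}(\lambda_k\gamma_kt_k^i+\sum_{j>k}\lambda_j\gamma_j)$ with $2\le Z\le4$. Hence
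\[
\tfrac14\lambda_k\gamma_kt_k^i\le\bar\rho\le\lambda_k\gamma_kt_k^i .
\]
We show that the RIA maps $[k,i]$ to $[k,i+1]$, where $[k,M_k]=[k+1,0]$. On $[0,1]$ it minimizes $a^uv''+f^u$, and the current control gives the value $\bar\rho$.

On $I_j$ with $j<k$ we have $v''>0$. The controls $1,\dots,M_j-1$ have larger $a$ and larger $f$ than $M_j$. The control $0$ gives more than $\gamma_j>\bar\rho$. So nothing changes.

On $I_j$ with $j>k$ we have $v''=\bar\rho-\gamma_j$, and $\bar\rho\ge\gamma_{k+1}/(4t_k^2)>\gamma_j/\tau_j$ because $k_0$ is large. Every nonzero control gives at least $(\bar\rho-\gamma_j)/(1-\tau_j)>\bar\rho$. Again nothing changes.

On $I_k$ the number $z=-v''$ satisfies $(1-\lambda_k)\gamma_kt_k^i\le z<\gamma_kt_k^i$, and we maximize $a^uz-f^u$. This is negative for $u\le i$. For $i+1<u\le M_k$ it is at most $a(i+1,x)(1-\tau_k)z$. For $u=i+1$ it exceeds that number, since $t_k<\tau_k(1-\lambda_k)$. So $i+1$ is chosen.

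Start from $[k_0,0]$. If $\alpha_n=[k,i]$, then $n=\sum_{j\le k}M_j+O(\log k)\sim k\log k$, and $\eps_n\ge\gamma_{k+1}/4$. Since $t_j\sim\log\kappa/\log j$ and $\log\lambda_j\sim-M_j$,
\[
\log\gamma_{k+1}=\sum_{j=k_0}^kM_j\Big(\log\frac{\log\kappa}{e\log j}+o(1)\Big)=n\Big(\log\frac{\log\kappa}{e\log n}+o(1)\Big).
\]
Together with Theorem \ref{t2} this proves statement 3.

\medskip\noindent
{\bf 5}. {\em Statement 4.} Let $U=\{0,1\}$, $a=1$, $g(x)=x/\max(1,x^2)$ and $b(u,x)=-(r+u)g(x)$. Superscripts $0$ and $1$ refer to the constant strategies. We have $E^0\le1$, and $E^0$ is of order $|x|^{-r}$ at infinity. Define $v$ by $v(0)=0$ and $E^0v'=\arctan x$. Then
\[
L^0v=\frac1{(1+x^2)E^0}\ge\frac1{1+x^2}.
\]
For a small $t>0$ put
\[
f^0=t\log(1+x^2)-\frac1{2(1+x^2)},\qquad f^1=-L^1v=\frac1{E^0}\Big(g\arctan x-\frac1{1+x^2}\Big).
\]
Both functions tend to $+\infty$ and are $O(|x|^m)$. For any strategy, $\pi^\alpha=E^0\exp(-\int_0^x\alpha g)$ and $\int_\R\alpha|g|\exp(-\int_0^x\alpha g)\,dx\le2$. Hence $\sup_\alpha\int(1+|f^\alpha|)\pi^\alpha<\infty$, and (\ref{va}) defines the RIA.

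Since $E^1v'\to0$ at infinity, (\ref{div}) gives $\rho^1=0$ and $v^1=v$. Also $L^0v+f^0>0=L^1v+f^1$ everywhere. So the RIA started from $\alpha_0\equiv1$ never moves. However, $\rho\le\rho^0<0$ for small $t$.
\end{proof}

\appendix
\section{On a measurable choice}

Let $\chi(u,x)$ be continuous in $u\in U$ and Borel in $x$. Its minimum over a compact subset of $U$ is Borel in $x$, being an infimum over a countable dense set. Let $\alpha(x)$ be the smallest minimizer over $U$. For $t\ge\min U$,
\[
\{x:\alpha(x)\le t\}=\Big\{x:\min_{u\in U,\ u\le t}\chi(u,x)=\min_{u\in U}\chi(u,x)\Big\},
\]
so $\alpha$ is Borel. Taking $\chi=L^uw+f^u$, with a Borel version of $w''$, provides all the minimizing strategies used above.

\end{document}
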